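\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Tree}{\mathcal T}
\newcommand{\sM}{\mathcal M}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sJ}{\mathcal J}
\newcommand{\Leaves}{\mathcal L}
\newcommand{\Data}{\mathcal D}
\newcommand{\Dep}{\operatorname{Dep}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Inconsistency of the Grow/Prune BART Sampler for Ordinal, Survival, and Normal Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
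\maketitle

\begin{abstract}
In this work, we ask whether the guarantees proved for the posterior of Bayesian additive regression trees (BART) carry over to the output of the algorithm that fits the model. We show that even consistency is lost under Bayesian backfitting with grow and prune proposals. Take any bounded, non-constant regression function of finitely many predictors, and any fixed number of trees. We append polynomially many rare binary predictors that are conditionally independent given the relevant ones. With probability tending to one, each of the first $e^{cn}$ draws of the sampler, started from trees with no splits, is then nearly independent of the relevant predictors. Averages of these draws are essentially no better than a constant. On the same data, the posterior contracts at the minimax rate, up to a logarithm, whenever the regression function is H\"older continuous. The result applies to the sampler that conditions on the other trees, with or without data augmentation. We illustrate it with complementary log-log ordinal regression, proportional hazards survival analysis, and probit and normal regression.
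\end{abstract}

\section{Introduction}

Bayesian additive regression trees \citep[BART,][]{cgm2010} are a standard tool for nonparametric regression and a common component of larger models. For example, \citet{alam2025} combine BART with the complementary log-log (\texttt{cloglog}) link to obtain simple Gibbs samplers for ordinal, survival, and density regression. The usual justification for such methods is a posterior contraction rate. These rates are nearly minimax, and they persist when the number of predictors $P$ greatly exceeds the sample size $n$, provided that few predictors are relevant \citep{ly2018,rvdp2020,jr2023}.

What an analyst reports, however, is the output of a Markov chain. Much is known about the slow mixing of such chains. For a single tree, \citet{ronen2022} and \citet{kr2023} give exponential lower bounds on worst-case mixing times. \citet{tan2024} study the time needed to reach the most parsimonious unbiased ensembles when the predictors are discrete. Their lower bounds are polynomial in $n$ for ensembles and exponential for one tree, and they concern a modified sampler in which the leaf parameters of all trees are integrated out. These results do not say that the fitted function is wrong. As \citet{tan2024} point out, different trees can represent the same function, so slow mixing over trees may be harmless.

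In this work, we show that the fitted function can be useless. We study samplers that change a tree only at its bottom. \citet{pratola2014} reduced the original set of proposals to grow and prune moves after finding that the fits were very similar, and these moves are now widely used \citep{sparapani2021,deshpande2022}. We also allow the change move at bottom splits used by \citet{kb2016}. Our result has the following features.
\begin{itemize}
\item \textbf{Failure of estimation:} The draws contain almost no information about the relevant predictors. Discarding a burn-in, averaging, or pooling several chains does not help.
\item \textbf{Arbitrary signals and ensembles:} The regression function is any bounded non-constant function, such as $r_0(x)=x_1$. The number of trees is any fixed number.
\item \textbf{Exponential run lengths:} The failure occurs from the usual initialization, with probability tending to one, and lasts for $e^{cn}$ sweeps. Since $P$ is polynomial in $n$, the relevant predictors are proposed exponentially many times during this period.
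\item \textbf{Uncollapsed samplers:} We analyze the systematic scan that conditions on the other trees, on nuisance parameters, and on latent variables. This includes the truncated-exponential augmentation of \citet{alam2025}.
\end{itemize}
For technical reasons, we restrict the parameters to large compact sets and let each tree update skip its proposal with probability at least $1/n$.

Our proof builds on the idea that a chain can dissipate only a limited amount of relative entropy. \citet{bala2022} and \citet{liu2024} used this idea to obtain guarantees for chains that have not mixed. We use it in the opposite direction: it bounds the total time that the sampler spends in states from which it could find the signal.

Section~\ref{sec:review} describes the prior and the sampler, and Section~\ref{sec:models} gives the likelihoods and the design. The main results are in Section~\ref{sec:main}. We apply them to specific models in Section~\ref{sec:illustrations} and discuss their scope in Section~\ref{sec:discussion}. Proofs are in the Appendix.

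\section{Review of BART and Bayesian Backfitting}
\label{sec:review}

BART models a function on $[0,1]^P$ as $r(x)=\sum_{t=1}^T g(x;\Tree_t,\sM_t)$. Here $\Tree_t$ is a binary tree with leaves $\Leaves(\Tree_t)$, and $g$ returns the value $\mu_\ell\in\sM_t$ of the leaf containing $x$. A point goes left at a branch if it satisfies the rule $[x_j\le c]$. We write $\theta$ for the trees, the leaf values, and a nuisance parameter $\gamma$. The latter ranges over a fixed compact rectangle $\Gamma$, which may be a single point.

\paragraph{Condition P (on the prior $\Pi$).}
The number $T$ is fixed, and the $T$ regression trees and $\gamma$ are independent.
\begin{enumerate}
\item[(P1)] A node of depth $d$ splits with probability $q(d)=q_0(1+d)^{-\beta}$, where $q_0\in(0,1)$ and $\beta>0$ \citep{cgm1998}. Its predictor is uniform on the $P$ predictors. Its cutpoint is uniform on the corresponding side of the node's cell.
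\item[(P2)] The leaf values are iid from a fixed density on $[-B,B]$ whose logarithm is Lipschitz, such as a truncated normal or log-gamma density. Unless $\Gamma$ is a point, $\gamma$ has a positive continuous density on $\Gamma$.
\end{enumerate}

\paragraph{Condition S (on the sampler).}
In the initial state $\theta^{(0)}$, no tree has a split. The law of $\theta^{(0)}$ may depend on the data, and has density at most $e^n$ with respect to $\Pi$. A sweep produces $\theta^{(k+1)}$ from $\theta^{(k)}$ as follows.
\begin{enumerate}
\item[(S1)] Draw the latent variables $Z=(Z_1,\ldots,Z_n)$, if there are any, from their full conditional.
\item[(S2)] For $t=1,\ldots,T$, update $\Tree_t$ by a Metropolis--Hastings step. The target is its conditional law given $Z$, $\gamma$, and the other regression trees, with $\sM_t$ integrated out. Then draw $\sM_t$ from its full conditional.
\item[(S3)] Draw $\gamma$ from its full conditional.
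\end{enumerate}
Call a branch a \emph{bottom split} if both of its children are leaves. A \emph{grow} proposal splits a uniformly chosen leaf with a rule drawn from the prior. A \emph{prune} proposal removes a uniformly chosen bottom split. Each is attempted with probability bounded away from zero whenever it is available. An optional \emph{change} proposal redraws the rule of a bottom split from the prior. With probability at least $1/n$, no modification is proposed.

The condition on $\theta^{(0)}$ permits any data-driven starting values, perturbed by uniform noise of size, say, $n^{-10}$.

\section{Regression Models with Rare Binary Predictors}
\label{sec:models}

\subsection{A Class of Likelihoods}

The data $\Data_n$ are $n$ iid copies of $(X,Y)$, where $X=(U,W)$. The relevant predictors $U\in[0,1]^{D_0}$ have an arbitrary fixed distribution. Given $X$, the outcome has density $p\{y\mid r_0(U),\gamma_0\}$, with $\gamma_0\in\Gamma$. Throughout, $r_0$ is fixed, bounded, measurable, and not almost surely constant. Define
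\[
\phi(u)=\frac{r_0(u)-\E r_0(U)}{\|r_0-\E r_0(U)\|_\infty},
\qquad s(y;v,\gamma)=\frac{\partial}{\partial v}\log p(y\mid v,\gamma).
\]
We call a function $f\ge0$ \emph{light-tailed} if $\sup_u\E(e^{bf(Y)}\mid U=u)<\infty$ for some $b>0$. Expectations are under the true distribution.

\paragraph{Condition L (on the likelihood).}
\begin{enumerate}
\item[(L1)] \emph{Smoothness.} The function $\log p$ is twice continuously differentiable in $(v,\gamma)$, and $\E\{s(Y;r_0(U),\gamma_0)\mid U\}=0$. For each $R$, the following hold on $\{|v|\le R,\ \gamma\in\Gamma\}$. The derivative $\partial_vs$ is bounded. The first derivatives of $\log p$ and of $s$ are bounded by a light-tailed function $\sE_R(y)$. The map $(v,\gamma)\mapsto p(\cdot\mid v,\gamma)$ is Lipschitz in $L_1$.
\item[(L2)] \emph{Best constant fit.} The function $v\mapsto\E s(Y;v,\gamma)$ is strictly decreasing and has a root $v_\gamma$. The function $M(y)=\sup_{v,\gamma}(v-v_\gamma)s(y;v,\gamma)$ is light-tailed.
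\item[(L3)] \emph{Monotone signal.} We have $\chi(v,\gamma):=\E\{\phi(U)s(Y;v,\gamma)\}>0$ for all $(v,\gamma)$.
\item[(L4)] \emph{Augmentation.} Given $\theta$ and $\Data_n$, the $Z_i$ are independent with densities $p\{z\mid Y_i,r(X_i),\gamma\}$. For each $R$ there is a $C_R$ such that, for $|v|,|v'|\le R$,
\[
\int p(z\mid y,v,\gamma)\wedge p(z\mid y,v',\gamma)\,dz\ge e^{-C_R|v-v'|}.
\]
\end{enumerate}
We verify Condition L for the standard models in Section~\ref{sec:illustrations}.

\subsection{The Design}

Let $P=\lceil n^a\rceil$ and $m=A\log n$. The remaining predictors $W_1,\ldots,W_{P-D_0}$ are binary and independent given $U$, with
\begin{equation}
\label{eq:design}
\Pr(W_j=1\mid U)=\frac mn\{1+(-1)^j\rho\,\phi(U)\}.
\end{equation}
One may think of rare diagnosis codes or rare words in a document. Each $W_j$ is present in about $m$ subjects and is weakly associated with the outcome. It has no effect on the outcome given $U$.

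\section{Contraction of the Posterior and Inconsistency of the Sampler}
\label{sec:main}

Like \citet{alam2025}, we measure error by the integrated $L_1$ distance
\[
d(\theta,\theta_0)=\E\,\big\|p\{\cdot\mid r(X),\gamma\}-p\{\cdot\mid r_0(U),\gamma_0\}\big\|_1,
\]
where $X$ is a new draw of the predictors. We first record that the posterior behaves well. This result follows from standard arguments and is included for comparison.

\paragraph{Assumption F.} The function $r_0$ is $\alpha$-H\"older continuous, with $0<\alpha\le1$.

\begin{theorem}
\label{thm:posterior}
Suppose that Conditions P and L and Assumption F hold, with $B>\|r_0\|_\infty$, and let $\epsilon_n=n^{-\alpha/(2\alpha+D_0)}\log n$. For any design of the form \eqref{eq:design}, there is a constant $C$ such that $\Pi\{d(\theta,\theta_0)>C\epsilon_n\mid\Data_n\}\to0$ in probability.
\end{theorem}

To describe the sampler, let $\Dep(\theta)\in[0,1]$ be the total variation distance between the joint law of $\{U,r(X)\}$ and the product of its marginals. It is zero exactly when the fit is independent of the relevant predictors. Our main result does not need Assumption F.

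\begin{theorem}
\label{thm:main}
Suppose that Condition L holds, and fix $T\ge1$ and $\varepsilon>0$. There exist $\rho\in(0,1/2]$ and $B_0$ with the following property. For any prior and sampler satisfying Conditions P and S with $B\ge B_0$, there exist $A$ and $a_0$ such that, under the design \eqref{eq:design} with any fixed $a\ge a_0$,
\[
\Pr\Big\{\Dep(\theta^{(k)})\le\varepsilon\ \text{ for all }k\le e^{c_\star n}\Big\}\to1
\]
for some $c_\star>0$. The probability is over both the data and the sampler.
\end{theorem}

Let $d_\star=\inf_{q}\E\|q-p\{\cdot\mid r_0(U),\gamma_0\}\|_1$ be the error of the best density $q$ that ignores the predictors. It is positive, since (L3) implies that the law of $Y$ depends on $U$.

\begin{corollary}
\label{cor:main}
On the event in Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] We have $d(\theta^{(k)},\theta_0)\ge d_\star-2\varepsilon$ for every $k\le e^{c_\star n}$.
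\item[(ii)] Let $H(v,\gamma)$ be measurable with values in $[0,1]$, and let $H_0=H\{r_0(U),\gamma_0\}$. Any weighted average $\widehat H(x)$ of the draws $H\{r^{(k)}(x),\gamma^{(k)}\}$, $k\le e^{c_\star n}$, satisfies
\[
\E_X\{\widehat H(X)-H_0\}^2\ge\Var(H_0)-2\varepsilon.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The integrand in $d$ lies in $[0,2]$, and its mean is at least $d_\star$ when $U$ and $r(X)$ are made independent. This gives (i). Each draw in (ii) has covariance at most $\varepsilon$ with $H_0$. The same is then true of $\widehat H$, which gives (ii).
\end{proof}

Part (ii) covers the usual Monte Carlo estimates of category probabilities and survival probabilities. Its proof applies equally to averages over a fixed number of chains. Under Assumption F, part (i) with $\varepsilon<d_\star/2$ shows that for $e^{c_\star n}$ sweeps the chain never visits a set whose posterior probability tends to one.

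\begin{proof}[Proof sketch for Theorem~\ref{thm:main}]
A split on some $W_j$ removes about $\log n$ observations from a large leaf. While the signal is unexplained, such splits raise the posterior density, and so each tree develops a long chain of them. A split on $U$ has a substantial effect only in a large leaf. We show that the \emph{total} number of sweeps at which some chain is still short enough to end in a large leaf, out of the first $e^{c_\star n}$, is bounded by a power of $n$ that does not depend on $a$. For large $a$, the sampler never proposes $U$ there during those sweeps. Nor does it propose the same $W_j$ twice there, so the trees break up the sample independently. This prevents any tree from taking over the work of another, and keeps the signal unexplained.
\end{proof}

The full proof is in Appendix~\ref{sec:proof-main}.

\section{Illustrations}
\label{sec:illustrations}

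We now check Condition L. In each example, (L1) follows by differentiation and $\log p$ is strictly concave in $v$. Concavity gives
\begin{equation}
\label{eq:concave}
(v-v_\gamma)s(y;v,\gamma)\le\log p(y\mid v,\gamma)-\log p(y\mid v_\gamma,\gamma).
\end{equation}
For (L3), it suffices that $\E\{s(Y;v,\gamma)\mid U\}$ be a strictly increasing function of $r_0(U)$.

\subsection{Ordinal Regression}

The proportional hazards ordinal model of \citet{alam2025} has $K\ge2$ categories and $\Pr(Y\le k\mid v,\gamma)=\Psi(c_k+v)$. Here $\Psi(z)=1-\exp(-e^z)$ and $c_k=\log\sum_{j\le k}e^{\gamma_j}$ for $1\le k<K$, with $c_0=-\infty$ and $c_K=\infty$.

The score $s(k;v,\gamma)$ is the mean of the strictly decreasing function $\Psi''/\Psi'$ under $\Psi$ conditioned on $(c_{k-1}+v,c_k+v]$. It is therefore strictly decreasing in both $v$ and $k$. Increasing $r_0(U)$ makes $Y$ stochastically smaller, which gives (L3). The expected log-likelihood tends to $-\infty$ as $|v|\to\infty$, so $v_\gamma$ exists, and $M$ is bounded by \eqref{eq:concave}. For $Y_i<K$, the latent variable is exponential with rate $e^{\gamma_{Y_i}+v}$, truncated to $(0,1)$. Its log-density is Lipschitz in $v$ on compact sets, which gives (L4).

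Binary probit regression is covered by the same argument, with $\Psi$ the normal distribution function. The truncated normal laws of \citet{ac1993} are locally Lipschitz in total variation and have positive overlap, so (L4) holds for them as well.

\subsection{Survival Regression}

Let the hazard be $e^v\lambda_\gamma(t)$, where $\lambda_\gamma$ is constant on each of a fixed number of bins and $\gamma$ collects its log-heights. Suppose that the censoring time is positive, bounded, and independent of everything else. An observed time $t$ with event indicator $\iota$ has score $\iota-e^v\int_0^t\lambda_\gamma$. Increasing $r_0(U)$ makes events more likely and observed times shorter, which gives (L3). The mean score has a unique root. By \eqref{eq:concave}, $M\le C+\iota\max\{\log(1/t),0\}$, which is light-tailed because event times have a bounded density. No latent variables are needed.

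\subsection{Normal Regression}

For $Y\sim\operatorname{Normal}(v,\gamma^2)$ with $\Gamma\subset(0,\infty)$, the score is $(y-v)/\gamma^2$. Hence $v_\gamma=\E Y$ and $M(y)\le C(y-\E Y)^2$, and Condition L follows.

\section{Discussion}
\label{sec:discussion}

We have shown that a nearly minimax BART posterior can coexist with a sampler that learns almost nothing in exponential time. The obstruction is not a hard regression function, since it occurs for a linear function of one predictor. It comes from the order in which splits are made. Splits that are mildly useful at the start become buried under later ones, and the sampler can remove them only from the bottom.

The scope of the result is limited in several ways. The design changes with $n$, and the constants $a_0$ and $B_0$ given by the proof are very large. The theorem thus rules out a general consistency guarantee in the sparse high-dimensional regime, but it does not identify the sample sizes at which the effect is visible. Our argument uses the truncation of the leaf prior. Software packages also differ from Conditions P and S in details such as cutpoint grids, minimum leaf sizes, and depth limits.

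Several modifications fall outside the theorem and are natural candidates for a remedy. These include proposals that act high in a tree \citep{cgm1998,pratola2016}, greedy initialization \citep{hh2023}, sparsity priors on the splitting probabilities \citep{linero2018}, and a number of trees that grows with $n$.

\clearpage
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{section}{0}
\setcounter{equation}{0}
\begin{center}\Large Appendix\end{center}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

The proof has a dynamic part and a static part. The dynamic part bounds the time spent in states that admit a long sequence of local improvements. The static part shows that, in the region where the chain starts, every state that allows an escape is of this kind.

\paragraph{Notation.}
Let $\pi$ be the posterior of $\theta$, and let $\nu_k$ be the law of $\theta^{(k)}$ given the data. We choose constants in the order
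\[
\tau,\quad\rho,\quad B,\quad\delta,\quad\kappa,\quad A,\quad a,\quad c_\star.
\]
Generic positive constants $C$ and $c$ may depend on the model, the prior, the sampler, $\tau$, and $\rho$. They do not depend on $\delta,\kappa,A,a$, or $n$. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on all fixed constants. The phrase \emph{with high probability} refers to an event for the data whose probability tends to one.

Write $s_i=s\{Y_i;r(X_i),\gamma\}$, $\phi_i=\phi(U_i)$, and $\sE_i=1+\sE_{TB}(Y_i)$, so that $|s_i|\le\sE_i$. We work on the event $\sum_i\sE_i^2\le Cn$, which has high probability. For a leaf $\ell$, let $i\in\ell$ mean that $X_i$ falls in $\ell$, and put $S_\ell=\sum_{i\in\ell}s_i$. Define
\[
G_t(\theta)=\sum_{\ell\in\Leaves(\Tree_t)}(B|S_\ell|-\mu_\ell S_\ell),
\qquad
V_t(\theta)=\max_{\ell\in\Leaves(\Tree_t)}\Big(\rho\sum_{i\in\ell}\phi_is_i-|S_\ell|\Big).
\]
The first is the optimality gap of \citet{fw1956} for the leaf values of tree $t$. The second measures how much tree $t$ can gain by splitting on a rare predictor.

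Let $L_n=n/\sqrt{\log\log n}$. Let $\sF_n$ be the set of states with at most $L_n$ leaves in total and at most $\delta n/m$ splits on coordinates of $U$. Our first lemma confines the chain to $\sF_n$.

\begin{lemma}
\label{lem:sieve}
We have $\KL(\nu_0\|\pi)\le Cn$. If $a\ge2+CA/\delta$, then $\sum_{k\le e^n}\nu_k(\sF_n^c)\to0$.
\end{lemma}

Put $\Delta_k=\KL(\nu_k\|\pi)-\KL(\nu_{k+1}\|\pi)$. These numbers are nonnegative, and $\sum_k\Delta_k\le Cn$ by Lemma~\ref{lem:sieve}.

Let $\sA$ and $\sA'$ be sets of states with at most $n$ leaves. An \emph{$(\eta,w)$-move} from $\sA$ to $\sA'$ is a Markov kernel $\mathsf R$ from $\sA$ to $\sA'$ with three properties.
\begin{enumerate}
\item[(a)] It alters only $(\Tree_t,\sM_t)$, for one fixed $t$. Either it always preserves $\Tree_t$, or it always splits one leaf. In the latter case the leaf is determined by $\theta$, and the law of the new rule is at most $C$ times its prior law.
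\item[(b)] The old and new fits satisfy $\sum_i|r(X_i)-r'(X_i)|\le w$.
\item[(c)] As measures, $\int_{\sA}\pi(d\theta)\mathsf R(\theta,\cdot)\le\eta\,\pi$.
\end{enumerate}
Moves are devices of the proof and are not run by the sampler. The next lemma combines entropy dissipation, as in \citet{liu2024}, with a comparison of flows, as in \citet{sinclair1992}. Its error term is linear in $\Delta_k$, so it can be summed over exponentially many sweeps.

\begin{lemma}
\label{lem:flow}
Suppose that there is an $(\eta,w)$-move from $\sA_j$ to $\sA_{j+1}$ for each $0\le j<J$, with $\eta\le1/4$. Then, for every $k$,
\[
\nu_k(\sA_0)\le(2\eta)^J+Cn^2e^{Cw}\Delta_k.
\]
\end{lemma}

We apply this to two kinds of improvement. In both cases, $b>0$ is a constant depending only on the model, $T$, $\tau$, and $\rho$.

\begin{lemma}
\label{lem:gap}
For all small enough $c_\star$,
\[
\sum_{k\le e^{c_\star n}}\nu_k(\sF_n\cap\{G_t\ge bn\})=O(n^3).
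\]
\end{lemma}

\begin{lemma}
\label{lem:peel}
There is a constant $C_\dagger$, not depending on $\delta,\kappa,A$, or $a$, with the following property. Let $\kappa\le1/C_\dagger$, $A\ge C_\dagger/\kappa$, and $a\ge6$. For all small enough $c_\star$, with high probability,
\[
\sum_{k\le e^{c_\star n}}\nu_k(\sF_n\cap\{V_t\ge bn\})=O(n^3e^{C_\dagger\kappa m}).
\]
\end{lemma}

We now describe the region in which the chain stays. Let $d_n=\lceil(n/m)\log(1/\tau)\rceil$. The \emph{spine} of a tree is the path from the root that always goes left. Its splits at depths less than $d_n$ are \emph{top splits}. A tree is \emph{open} if its spine ends at depth at most $d_n$, and is \emph{closed} otherwise. Given a set $\sJ$ of coordinates of $W$, a state is \emph{$\sJ$-trapped} if all top splits use predictors in $\sJ$, and no two top splits in the forest use the same predictor. The initial state is $\sJ$-trapped, since it has no splits.

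\begin{lemma}
\label{lem:static}
For every small enough $\tau$, there are $\rho,B_0,b>0$, depending only on $\tau$, $T$, and the model, with the following property. For every $B\ge B_0$ and every small enough $\delta$, there is a $c_\delta>0$, not depending on $A$ or $a$, such that the following hold.
\begin{enumerate}
\item[(i)] For large $n$, every $\sJ$-trapped $\theta\in\sF_n$ satisfies $\Dep(\theta)\le(4T+1)\tau+4\delta$.
\item[(ii)] Let $\sJ$ be independent of the data, with $\log(1+|\sJ|)\le c_\delta m$. With high probability, every $\sJ$-trapped $\theta\in\sF_n$ that has an open tree satisfies
\[
\max_tG_t(\theta)\ge\tau n\qquad\text{or}\qquad\max_tV_t(\theta)\ge bn.
\]
\end{enumerate}
\end{lemma}

\paragraph{Choice of constants.}
Choose $\tau,\rho,B_0,b$ as in Lemma~\ref{lem:static}, with $(4T+1)\tau\le\varepsilon/2$. Given $B\ge B_0$, take $\delta\le\varepsilon/8$ small enough for that lemma. Put $Q=\lceil n^4e^{C_\dagger\kappa m}\rceil$, so that
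\[
\log(1+Q)=(4/A+C_\dagger\kappa)m+o(1).
\]
Take $\kappa$ small and then $A$ large, so that Lemma~\ref{lem:peel} applies and $\log(1+Q)\le c_\delta m$ for large $n$. Now $Q$ grows like a fixed power of $n$. Choose $a_0\ge6$ so large that Lemma~\ref{lem:sieve} applies and $Q^2/P\to0$ for all $a\ge a_0$. Finally, take $c_\star\le1$ small enough for Lemmas~\ref{lem:gap} and~\ref{lem:peel}.

\paragraph{The chain remains trapped.}
Before running the sampler, draw an iid list of uniformly chosen predictors, independently of everything else. Whenever a grow or change proposal needs a rule for a top split, use the next predictor on the list. This does not alter the law of the sampler. With probability $1-O(Q^2/P)$, the first $Q$ entries are distinct coordinates of $W$. Let $\sJ$ be the set of coordinates of $W$ among these entries.

On that event, the state remains $\sJ$-trapped for as long as at most $Q$ entries have been used. Indeed, pruning preserves this property, and every new rule at a top split comes from the list.

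A tree can use an entry only if it is open. For a grow proposal, its spine must end at depth less than $d_n$. For a change proposal, the top split must also be a bottom split, so the spine ends at depth at most $d_n$. Moreover, the structure of a tree is the same at its update as at the start of the sweep.

Suppose that more than $Q$ entries are used in the first $e^{c_\star n}$ sweeps. Then at least $Q/T$ of these sweeps begin in a $\sJ$-trapped state with an open tree. By Lemmas~\ref{lem:sieve} and~\ref{lem:static}(ii), outside an event of probability $o(1)$, all such states lie in
\[
\sF_n\cap\bigcup_t\big(\{G_t\ge\tau n\}\cup\{V_t\ge bn\}\big).
\]
This set does not depend on the list. By Lemmas~\ref{lem:gap} and~\ref{lem:peel}, with high probability the expected number of visits to it, given the data, is $O(n^3e^{C_\dagger\kappa m})=o(Q)$. By Markov's inequality, the probability of at least $Q/T$ visits tends to zero.

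Hence, with probability tending to one, $\theta^{(k)}$ is $\sJ$-trapped and lies in $\sF_n$ for all $k\le e^{c_\star n}$. Lemma~\ref{lem:static}(i) completes the proof. \qed

\section{Proofs of Lemmas}

\paragraph{Proof of Lemma~\ref{lem:sieve}.}
By (L1), the log-likelihood varies by at most $Cn$ over the parameter space. Thus $e^{-Cn}\Pi\le\pi\le e^{Cn}\Pi$, and $\nu_0\le e^{Cn}\pi$. This gives the first claim. Since the sampler preserves $\pi$, it also gives $\nu_k\le e^{Cn}\Pi$ for all $k$.

There are at most $4^j$ tree shapes with $j$ splits. In each of them, at least $j/2$ splits have depth at least $\lfloor\log_2(j/2)\rfloor$. It follows from (P1) that, for large $L$,
\begin{equation}
\label{eq:tail}
\Pi(\text{the forest has more than $L$ leaves})\le\exp(-cL\log\log L).
\end{equation}
For $L=L_n$, this is eventually smaller than $e^{-C'n}$ for every $C'$.

Given the shapes, the splitting predictors are iid uniform. So the prior probability of having at most $n$ splits, more than $\delta n/m$ of which are on $U$, is at most
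\[
(nD_0/P)^{\delta n/m}\le\exp\{-\delta(a-2)n/A\}.
\]
Multiplying both bounds by $e^{Cn}$ and summing over $k\le e^n$ proves the second claim. \qed

\paragraph{Proof of Lemma~\ref{lem:flow}.}
Fix $k$. Let $\tilde\pi$ be the posterior of $\xi=(\theta,Z)$, and let $\|\cdot\|$ be the norm of $L_2(\tilde\pi)$. Let $f_t^2$ be the density, with respect to $\tilde\pi$, of the state just after tree $t$ is updated in this sweep. Let $f_0^2$ be the density just after (S1). Then $f_0^2=d\nu_k/d\pi$ does not depend on $Z$, and for $t\ge1$ the function $f_t$ does not depend on $\sM_t$.

Let $\mathsf P_t$ be the kernel that updates tree $t$, and put $\Lambda_t(d\xi,d\xi')=\tilde\pi(d\xi)\mathsf P_t(\xi,d\xi')$. Both $f_{t-1}^2(\xi)\Lambda_t$ and $f_t^2(\xi')\Lambda_t$ are probability measures. Their Kullback--Leibler divergence equals the decrease in relative entropy during this update, which is at most $\Delta_k$. Comparison with the Hellinger distance gives
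\[
\int\{f_{t-1}(\xi)-f_t(\xi')\}^2\,d\Lambda_t\le\Delta_k.
\]
With probability at least $1/n$ only $\sM_t$ is redrawn, and then $f_t(\xi')=f_t(\xi)$. Hence $\|f_{t-1}-f_t\|^2\le n\Delta_k$. The triangle inequality now yields
\begin{equation}
\label{eq:dirichlet}
\|f_0-f_t\|^2\le T^2n\Delta_k,\qquad
\int\{f_t(\xi)-f_t(\xi')\}^2\,d\Lambda_t\le4n\Delta_k.
\end{equation}

Consider a move from $\sA$ to $\sA'$ acting on tree $t$, and put $F(d\theta,d\theta')=1_\sA(\theta)\pi(d\theta)\mathsf R(\theta,d\theta')$. Extend $F$ by drawing $Z$ from the density proportional to $\tilde\pi(z\mid\theta)\wedge\tilde\pi(z\mid\theta')$. By (L4) and (b), the normalizing constant is at least $e^{-Cw}$. Together with (c), this shows that the marginals of both $\xi=(\theta,Z)$ and $\xi'=(\theta',Z)$ under $F$ are at most $e^{Cw}\tilde\pi$. We claim that
\begin{equation}
\label{eq:compare}
\int\{f_t(\xi)-f_t(\xi')\}^2\,dF\le Cn^2e^{Cw}\Delta_k.
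\end{equation}
The left side is zero if the move preserves $\Tree_t$. Otherwise, let $\zeta$ collect $Z$, $\gamma$, and the other regression trees, and integrate out the leaf values of tree $t$. Write $\mathsf q$ for the proposal density. The density of $(\Tree_t,\Tree_t',\zeta)$ under $F$ has two upper bounds.
\begin{itemize}
\item It is at most $Cne^{Cw}\tilde\pi(\Tree_t,\zeta)\mathsf q(\Tree_t,\Tree_t')$. This follows from (a), since a grow proposal selects any given leaf with probability at least $c/n$.
\item It is at most $Cne^{Cw}\tilde\pi(\Tree_t',\zeta)\mathsf q(\Tree_t',\Tree_t)$. This follows from the bound on the marginal of $\xi'$, since any given prune is proposed with probability at least $c/n$.
\end{itemize}
By the Metropolis--Hastings rule, the smaller of these bounds is $Cne^{Cw}$ times the corresponding density under $\Lambda_t$. So \eqref{eq:compare} follows from \eqref{eq:dirichlet}.

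Using \eqref{eq:dirichlet} and the marginal bounds, we may replace $f_t$ by $f_0$ in \eqref{eq:compare}. Therefore
\[
\nu_k(\sA)=\int f_0^2(\theta)\,dF
\le2\int f_0^2(\theta')\,dF+Cn^2e^{Cw}\Delta_k
\le2\eta\,\nu_k(\sA')+Cn^2e^{Cw}\Delta_k.
\]
Iterating this inequality, with $2\eta\le1/2$, proves the lemma. \qed

\paragraph{Proof of Lemma~\ref{lem:gap}.}
Suppose that $\theta$ has at most $L_n$ leaves and that $G_t(\theta)\ge bn/2$. For a leaf of tree $t$, let $\bar s_\ell$ be the average of $s_i$ over $i\in\ell$, with $\bar s_\ell=0$ for an empty leaf. Using superscripts for positive and negative parts, put
\[
\psi_\ell=(B-\mu_\ell)(\bar s_\ell^+\wedge1)-(B+\mu_\ell)(\bar s_\ell^-\wedge1).
\]
The move replaces each $\mu_\ell$ in tree $t$ by $\mu_\ell+K\psi_\ell/n$, for a constant $K$ chosen below.

For large $n$, the new values lie in $[-B,B]$. With everything outside $\sM_t$ held fixed, $\psi_\ell$ is a $C$-Lipschitz function of $\mu_\ell$ alone. The map is therefore injective, with Jacobian at least $(1-CK/n)^{L_n}=1-o(1)$. The log prior density changes by $O(L_n/n)=o(1)$.

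Leaves with $|\bar s_\ell|\le b/(8B)$ contribute at most $bn/4$ to $G_t$. Hence
\[
\sum_\ell S_\ell\psi_\ell=\sum_\ell(B|S_\ell|-\mu_\ell S_\ell)(|\bar s_\ell|\wedge1)\ge cn.
\]
By (L1), the log-likelihood increases by at least $cK-o(1)$. For large $K$, we thus have a $(1/4,2BK)$-move.

Since $\partial_vs$ is bounded and $\sum_i|s_i|\le Cn$, the move changes $G_t$ by at most a constant $C'$. Let $\sA_j$ consist of the states with at most $L_n$ leaves and $G_t\ge bn-C'j$. Apply Lemma~\ref{lem:flow} with $J=\lfloor bn/(2C')\rfloor$, and sum over $k$ using $\sum_k\Delta_k\le Cn$. \qed

\paragraph{Proof of Lemma~\ref{lem:peel}.}
We need two facts about the design. Condition on all $(U_i,Y_i)$, so that the columns of $W$ are independent. First, by Hoeffding's inequality and $a\ge6$, the following holds with high probability for all $i$ and $\sigma\in\{-1,1\}$. The average of $W_{ij}$ over the $j$ with $(-1)^j=\sigma$ is within $n^{-2}$ of $(m/n)(1+\sigma\rho\phi_i)$.

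Second, the column weight $w_j=\sum_iW_{ij}\sE_i$ has variance at most $Cm$ and mean at most $C_1m/2$, for a constant $C_1$. Hence $\E\{w_j1(w_j>C_1m)\}\le4\Var(w_j)/(C_1m)\le C$. By Markov's inequality, with high probability,
\begin{equation}
\label{eq:columns}
P^{-1}\sum_jw_j1(w_j>C_1m)\le\sqrt m.
\end{equation}

Suppose that $V_t(\theta)\ge bn/2$, and let $\ell$ be the first leaf attaining the maximum. Set $\sigma=1$ if $\mu_\ell\le0$, and $\sigma=-1$ otherwise. Put $u_j=\sigma\sum_{i\in\ell}W_{ij}s_i$, so that $|u_j|\le w_j$. The average of $u_j$ over the $j$ with $(-1)^j=\sigma$ is
\[
\frac mn\Big(\sigma S_\ell+\rho\sum_{i\in\ell}\phi_is_i\Big)+o(1)\ge\frac{bm}2+o(1).
\]
Call such a $j$ \emph{useful} if $w_j\le C_1m$ and $u_j\ge bm/8$. By \eqref{eq:columns}, at least $cP$ predictors are useful.

A useful predictor does not occur on the path to $\ell$. If it did, it would be constant on $\ell$. The constant zero would give $u_j=0$, and the constant one would give $V_t\le w_j\le C_1m$.

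The move chooses a useful $j$ uniformly and splits $\ell$ on it, with a cutpoint uniform on $(0,1)$. The left child keeps the value $\mu_\ell$. The right child receives $\mu_\ell+\sigma z$, with $z$ uniform on $[\kappa/2,\kappa]$. This value lies in $[-B,B]$ for small $\kappa$, by the choice of $\sigma$. Properties (a) and (b) hold, with $w=C_1\kappa m$.

For small $\kappa$, the log-likelihood increases by at least
\[
zu_j-Cz^2w_j\ge\kappa bm/32.
\]
The prior density is multiplied by at least $cn^{-\beta}/P$, as the depth is at most $n$ and the leaf density is bounded below. The density of the move is at most $C/(\kappa P)$. Each new state has at most $n$ preimages, at most one for each bottom split. Therefore (c) holds with
\[
C\kappa^{-1}n^{1+\beta}e^{-\kappa bm/32}\le\eta:=\frac1{2n},
\]
for large $n$, provided that $A\kappa b/32>\beta+2$.

Considering the left child shows that $V_t$ decreases by at most $2C_1m$. Let $\sA_j$ consist of the states with at most $L_n+j$ leaves and $V_t\ge bn-2C_1mj$. Apply Lemma~\ref{lem:flow} with $J=\lfloor bn/(4C_1m)\rfloor$. Since $m=A\log n$, the term $(2\eta)^J=n^{-J}$ is exponentially small in $n$. Summing over $k$ proves the lemma. \qed

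\paragraph{Proof of Lemma~\ref{lem:static}.}
Take $\tau\le1/(8T)$, and choose $\rho\in(0,1/2]$ with
\[
\exp[3\rho T\{\log(1/\tau)+2\}]\le1+\tau.
\]
Let $\theta\in\sF_n$ be $\sJ$-trapped. In population calculations, $\theta$ is held fixed and $(X,Y)$ is a new observation.

\emph{Step 1: the top splits reveal little about $U$.}
Let $\omega_t(x)$ be the depth of the first top split of tree $t$ at which $x$ goes right, with $\omega_t=\infty$ if there is none. Write $\omega=(\omega_1,\ldots,\omega_T)$. The top splits use distinct predictors, so the $\omega_t$ are independent given $U$. Also, $\omega$ is independent of $Y$ given $U$.

Each probability $\Pr(\omega_t\mid U)$ is a product of at most one factor $\Pr(W_j=1\mid U)$ and at most $d_n$ factors $\Pr(W_j=0\mid U)$. As $U$ varies, these factors vary by ratios of at most $e^{3\rho}$ and $e^{3\rho m/n}$, respectively. Thus, for large $n$,
\begin{equation}
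\label{eq:ratio}
1-\tau\le\frac{\Pr(\omega\mid U)}{\Pr(\omega)}\le1+\tau.
\end{equation}
The same product formula gives $\Pr(\omega_t=\infty\mid U)\ge\tau/2$ for every tree, and $\Pr(\omega_t=\infty\mid U)\le2\tau$ for a closed tree. Let $\sC$ be the event that $\omega_t=\infty$ for some closed tree $t$. Then $\Pr(\sC\mid U)\le2T\tau$.

\emph{Step 2: outside $\sC$, the fit is nearly a function of $\omega$.}
Call the right subtree of a top split a \emph{side tree}. If the split is on $W_j$, assign to the side tree its value at the point where $W_j=1$ and all other coordinates are zero. For $\omega\notin\sC$, let $v_\omega$ be the sum over $t$ of the value assigned to side tree $\omega_t$, using the value of the spine leaf when $\omega_t=\infty$.

For $x\notin\sC$, we have $r(x)=v_{\omega(x)}$ unless one of two exceptions occurs. The first is that $x$ enters a side tree containing a split on $U$. The second is that $x$ enters the side tree of some $W_j$ and has $W_{j'}=1$ for another predictor $j'\ne j$ used in that side tree. Since $\theta\in\sF_n$, the exceptions have probability at most
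\[
\frac{\delta n}m\cdot\frac{3m}{2n}+L_n\Big(\frac{3m}{2n}\Big)^2\le2\delta.
\]
So $r(X)$ equals a function of $\omega$ outside an event of probability $2T\tau+2\delta$. With \eqref{eq:ratio}, this gives $\Dep(\theta)\le\tau+2(2T\tau+2\delta)$, which is (i).

\emph{Step 3: passing to the sample.}
We may treat $\sJ$ as fixed. If $c_\delta\le1/4$, Chernoff's bound shows that, with high probability, every column in $\sJ$ has at most $3m$ ones. Two given columns share at least $k_0$ ones with probability at most $\{9m^2/(4n)\}^{k_0}$. So, with high probability, no two of the columns of $W$ share $k_0=\lceil2a+2\rceil$ ones. The exceptions in Step 2 then involve at most $3\delta n+k_0L_n\le4\delta n$ observations. By the Cauchy--Schwarz inequality, the sum of $\sE_i$ over them is at most $C\sqrt\delta\,n$.

Put $v_\star=\max_\gamma|v_\gamma|$, which is finite because $v_\gamma$ is continuous. Let $R$ be a constant, chosen below, that depends only on the model and $T$. We will use sample averages of the functions
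\begin{equation}
\label{eq:functions}
\begin{aligned}
&(v_\omega-v_\gamma)s(Y;v_\omega,\gamma)1_{\sC^c},&&M(Y)1_\sC,\\
&\phi(U)s(Y;v_\omega,\gamma)1(\omega_t=\infty)1_{\sC^c},\qquad&&\sE_{R+v_\star}(Y)1(\omega_t=\infty)1_\sC.
\end{aligned}
\end{equation}
They are determined by the lists of top predictors, the set of closed trees, at most $T(d_n+1)$ values in $[-B,B]$, and $\gamma$. By (L1), rounding the values and $\gamma$ to a fine enough fixed grid changes their sample averages and expectations by at most $\delta$. After rounding, the number of functions is at most $(1+|\sJ|)^{Td_n}e^{o(n)}\le e^{Cc_\delta n+o(n)}$.

The functions have a common light-tailed envelope. By Bernstein's inequality, each sample average deviates from its expectation by more than $\delta$ with probability at most $2e^{-c\delta^2n}$. For small $c_\delta$, a union bound makes these approximations simultaneous.

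Now take $\delta$ small. With high probability, uniformly over $\sJ$-trapped states in $\sF_n$, the sample average of each function in \eqref{eq:functions} is within $\tau^2$ of its expectation. This remains true when $v_\omega$ is replaced by the actual fit $r(X_i)$ in the sample average.

\emph{Step 4: consequences of small optimality gaps.}
Suppose that $G_t<\tau n$ for every $t$. Let $\Sigma$ be the sum of $|S_\ell|$ over all leaves of the forest. We have $\sum_tG_t=B\Sigma-\sum_is_ir(X_i)$ and $|\sum_is_i|\le\Sigma$. Therefore
\begin{equation}
\label{eq:gap}
(B-v_\star)\Sigma\le T\tau n+\sum_i\{r(X_i)-v_\gamma\}s_i.
\end{equation}
Let $\bar M=\sup_u\E\{M(Y)\mid U=u\}$, and define
\[
N(y;v,\gamma)=M(y)-(v-v_\gamma)s(y;v,\gamma),\qquad
h(v,\gamma)=-(v-v_\gamma)\E s(Y;v,\gamma).
\]
Both are nonnegative by (L2), and $\E N=\E M+h$. Write $M_i=M(Y_i)$, $N_i=N\{Y_i;r(X_i),\gamma\}$, and $h_\omega=h(v_\omega,\gamma)$.

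Apply the upper bound in \eqref{eq:ratio} to $M$ and the lower bound to $N$. This shows that the first function in \eqref{eq:functions} has expectation at most $2\tau\bar M-\frac12\sum_{\omega\notin\sC}\Pr(\omega)h_\omega$. On $\sC$, the summands in \eqref{eq:gap} equal $M_i-N_i$, and $n^{-1}\sum_{i\in\sC}M_i\le2T\tau\bar M+\tau^2$. With $K_0=(T+1)(1+2\bar M)$, we obtain
\begin{equation}
\label{eq:budget}
\frac{(B-v_\star)\Sigma}n+\frac1n\sum_{i\in\sC}N_i+\frac12\sum_{\omega\notin\sC}\Pr(\omega)h_\omega\le K_0\tau,
\qquad\frac1n\sum_{i\in\sC}M_i\le K_0\tau.
\end{equation}
We will take $B_0>v_\star$, so that all terms are nonnegative. Note that $K_0$ does not depend on $B$.

\emph{Step 5: the signal is unexplained in an open tree.}
By (L2), $h(v,\gamma)\to\infty$ as $|v|\to\infty$, uniformly in $\gamma$. So $\{h\le16K_0\}$ is compact, and by (L3) the minimum $\chi_0$ of $\chi$ on this set is positive. When $|v-v_\gamma|\ge1$, we have $|s|\le M+N$. Together with (L1), this gives a constant $K_1$ such that $\E|s(Y;v,\gamma)|\le K_1+h(v,\gamma)$ for all $(v,\gamma)$. Set
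\[
R=32K_0/\chi_0,\qquad K_2=\sup_u\E\{\sE_{R+v_\star}(Y)\mid U=u\}.
\]
The constants $\chi_0,K_1,R,K_2$ depend only on the model and $T$.

Let tree $t$ be open. Its spine leaf is $\ell=\{\omega_t=\infty\}$, which has probability $\varpi\ge\tau/2$. The event $\sC$ involves only other trees, so conditional independence gives
\begin{equation}
\label{eq:overlap}
\Pr(\ell\cap\sC)\le2T\tau\varpi\le\varpi/4.
\end{equation}
By \eqref{eq:budget}, the patterns $\omega\notin\sC$ with $h_\omega>16K_0$ have probability at most $\tau/8\le\varpi/4$. Hence the patterns in $\ell\setminus\sC$ with $\chi(v_\omega,\gamma)\ge\chi_0$ have probability at least $\varpi/2$. Using \eqref{eq:ratio}, (L3), and \eqref{eq:budget},
\begin{align*}
\E\{\phi(U)s(Y;v_\omega,\gamma)1_{\ell\setminus\sC}\}
&\ge\sum_{\omega\in\ell\setminus\sC}\Pr(\omega)\{\chi(v_\omega,\gamma)-\tau(K_1+h_\omega)\}\\
&\ge\varpi\{\chi_0/2-\tau(K_1+4K_0)\}.
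\end{align*}

It remains to control $\ell\cap\sC$. Treating the cases $|r(X_i)-v_\gamma|>R$ and $|r(X_i)-v_\gamma|\le R$ separately gives $|s_i|\le(M_i+N_i)/R+\sE_{R+v_\star}(Y_i)$. By \eqref{eq:budget}, \eqref{eq:overlap}, and Step 3,
\[
\frac1n\sum_{i\in\ell\cap\sC}|s_i|\le\frac{2K_0\tau}R+2T\tau\varpi K_2+\tau^2.
\]
Combining the last two displays with Step 3, and using $\tau\le2\varpi$, we find
\[
\frac1n\sum_{i\in\ell}\phi_is_i\ge\varpi\Big\{\frac{3\chi_0}8-\tau(K_1+4K_0+2TK_2+4)\Big\}.
\]
For small $\tau$, this is at least $\chi_0\varpi/4\ge\chi_0\tau/8$.

Finally, set $B_0=v_\star+16K_0/(\rho\chi_0)$ and $b=\rho\chi_0\tau/16$. For $B\ge B_0$, inequality \eqref{eq:budget} gives $|S_\ell|\le\Sigma\le bn$. Therefore $V_t\ge2bn-bn=bn$, which proves (ii). \qed

\section{Proof of Theorem~\ref{thm:posterior}}

We use the following standard criterion for iid data \citep[Theorem 8.9]{gv2017}. Let $\bar\epsilon_n\le\epsilon_n$ with $n\bar\epsilon_n^2\to\infty$. Suppose that the prior gives mass at least $e^{-C_0n\bar\epsilon_n^2}$ to the set on which the first two moments of the log-likelihood ratio are at most $\bar\epsilon_n^2$. Suppose also that some set has $\epsilon_n$-entropy $O(n\epsilon_n^2)$, and that its complement has prior mass at most $e^{-(C_0+4)n\bar\epsilon_n^2}$. Then the posterior contracts at a multiple of $\epsilon_n$ in $L_1$.

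Choose $j$ with $k=2^{jD_0}\asymp n^{D_0/(2\alpha+D_0)}$, and set $\bar\epsilon_n^2=k\log n/n$. Consider the following prior event. The first tree is complete of depth $jD_0$ and cycles through the coordinates of $U$, with each cutpoint at a relative position within $1/n$ of $1/2$. Each of its leaf values is within $1/n$ of the value of $r_0$ at the center of the cell. The other trees have no splits and have values within $1/n$ of zero. Finally, $\|\gamma-\gamma_0\|\le1/n$.

Since $\log P=O(\log n)$, this event has prior probability at least $e^{-O(k\log n)}$. On it, $\|r-r_0\|_\infty^2=O(k/n)$. By (L1), the first two moments of the log-likelihood ratio are then $O(k/n)=o(\bar\epsilon_n^2)$.

For the second requirement, take the forests with at most $L=k\log n$ leaves. By \eqref{eq:tail}, their complement has small enough prior mass. For each predictor, $O(n^2)$ half-lines approximate every half-line up to a set of probability $n^{-2}$. Replace each rule by one of these, and round the leaf values and $\gamma$ to a grid of mesh $1/n$. By (L1), this changes the model by $O(1/n)$ in the distance $d$. The resulting net has log-cardinality $O(L\log n)=O(n\epsilon_n^2)$, as required. \qed

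\end{document}
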